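\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bV}{\mathbf{V}}

\begin{document}

\title{Black holes with time-dependent hair that are stable at all multipoles in shift-symmetric Horndeski theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shift-symmetric Horndeski theories admit static black holes on which the scalar field grows linearly in time. The known examples, however, are pathological or have passed only partial stability tests. We construct shift- and reflection-symmetric theories with exact asymptotically anti-de Sitter black holes on which scalar waves have a nondegenerate causal cone. We derive the quadratic action for every multipole. For weak hair, reflecting boundary conditions and an open interval of masses, we prove that there is no growing mode of either parity. At one mass in this interval, the horizons of light, gravitational waves and scalar waves coincide, and the perturbations have a positive energy that never increases.
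\end{abstract}

\maketitle

\section{Introduction}

Horndeski theory~\cite{Horndeski} describes a metric and a scalar field obeying second-order field equations. In its shift-symmetric subclass, a static metric is compatible with a scalar field that is linear in time. This allows black holes (BHs) whose hair is regular at the future horizon~\cite{BC}. Many such solutions are known, mostly in theories that are also invariant under $\phi\to-\phi$~\cite{KT,Bakopoulos}.

Their stability has been studied sector by sector. The odd-parity Hamiltonian was found to be generically unbounded near the horizon~\cite{OKS,TS}. Tretyakova and Takahashi~\cite{TT} avoided this with a Schwarzschild--(anti-)de Sitter solution on which the derivative coupling $G_{4X}$ vanishes. For that solution they checked necessary conditions in the odd-parity sector, and left mode stability open. It was later understood that the unboundedness depends on the choice of time coordinate~\cite{BCEL}, and that the serious difficulty lies in the even-parity sector. Stealth solutions with a constant kinetic term, such as that of Ref.~\cite{TT}, generically have a gradient instability or are strongly coupled~\cite{dRZ,KTW,TM} (see also Ref.~\cite{KV}).

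For BHs with a nonconstant kinetic term, there are stability results for odd-parity, monopole and dipole perturbations~\cite{axial,radial,BNI,dipole}. These do not cover the even-parity multipoles $\ell\ge2$, where scalar and gravitational waves are coupled. In the cubic Galileon theory, locally stable solutions have been found numerically by giving up staticity~\cite{SN}. We know of no static BH with time-dependent hair and a propagating scalar mode whose stability has been established for all multipoles.

In this paper we give such BHs, in the class of theories considered in Ref.~\cite{TT}. The proof covers both parities and all frequencies, so it also excludes the slow instabilities that ghost and gradient conditions cannot detect. We use three established tools: the canonical energy~\cite{Moncrief,HW}, its deformation by total derivatives~\cite{IK}, and the redshift estimate combined with a splitting of frequencies~\cite{DR}. The solutions, their even-parity action and the resulting estimates are new.

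Section~\ref{background} introduces the theories and their BH solutions. In Sec.~\ref{stability} we reduce the quadratic action and prove stability, first for coincident and then for separated horizons. Section~\ref{conclusions} contains our conclusions.

\section{Theories with shift and reflection symmetries and their black hole solutions}\label{background}

We consider the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{G_2(X)+G_4(X)R+G_{4X}\left[(\Box\phi)^2-(\nabla_\mu\nabla_\nu\phi)^2\right]\right\},
\end{equation}
with $X=-(\nabla_\mu\phi)^2/2$. Where $X>0$, we may choose the time coordinate so that $\phi=qt$, with $q$ a constant. Then $X=q^2/(2N^2)$, where $N$ is the lapse. Up to a boundary term, the Lagrangian density is~\cite{GLPV}
\[
N\sqrt\sigma\left[G_2+G_4R^{(3)}+(G_4-2XG_{4X})(K_{ij}K^{ij}-K^2)\right],
\]
where $\sigma_{ij}$ and $K_{ij}$ are the metric and extrinsic curvature of the slices. Define
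\begin{equation}
b=NG_4,\qquad a=\frac{N}{db/dN},\qquad Q_{ij}=\frac NaK_{ij},\qquad T=Q_{ij}Q^{ij}-Q^2 .\label{defab}
\end{equation}
With $\vec N$ the shift vector, the action takes the first-order form
\begin{equation}
S=\int dt\,d^3x\sqrt\sigma\left[(Q^{ij}-Q\sigma^{ij})(\dot\sigma_{ij}-\pounds_{\vec N}\sigma_{ij})-\cH\right],\qquad \cH=aT-bR^{(3)}-NG_2 .
\end{equation}

Our theories have two couplings, $k>1$ and $\rho>0$, and a length scale that we set to one. Introduce the functions
\begin{equation}
a^2=1+k\left(r^2-\frac1r\right),\qquad
b=a\left(1+\rho\int_1^r\frac{\tilde r\,d\tilde r}{a^3}\right),\qquad
N^2=ab+\rho\int_1^r\frac{\tilde r\,d\tilde r}{a}.\label{abN}
\end{equation}
With a prime denoting $d/dr$, they obey
\begin{equation}
a^2b'=aa'b+\rho r,\qquad NN'=ab' .\label{ode}
\end{equation}
Since $N'>0$, we can define the theory parametrically by
\begin{equation}
X=\frac{q^2}{2N^2},\qquad G_4=\frac bN,\qquad G_2=\frac{6kb-6a+4\rho}{N}.\label{theory}
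\end{equation}
The functions $G_2$ and $G_4$ are analytic on an open interval containing $0<X\le q^2/2$. The second of Eqs.~\eqref{ode} shows that the two definitions of $a$ agree. The Hamiltonian density is
\begin{equation}
\cH=a(T+6)-b\left(R^{(3)}+6k\right)-4\rho .\label{ham}
\end{equation}

This theory has the exact solutions
\begin{equation}
ds^2=-N^2dt^2+\left(\frac{dr}a-u\,dt\right)^2+r^2d\Omega^2,\qquad \phi=qt,\qquad u=-\sqrt{r^2+\frac\mu r},\label{sol}
\end{equation}
where $\mu$ is an integration constant. To verify this, take the spatial metric $dr^2/p^2+r^2d\Omega^2$ and put $z=Q^\theta_\theta$. The momentum constraint gives $Q^r_r=(rz)'$, so that
\[
r^2T=-2(r^3z^2)',\qquad r^2R^{(3)}=2[r(1-p^2)]' .
\]
Stationary solutions are critical points of $\int r^2\cH\,dr/p$. For $p=a$ and $z=u/r$ we have $T=-6$ and $R^{(3)}=-6k$, so the variation with respect to $N$ vanishes. The variation with respect to $r^3z^2$ gives $(a/p)'=0$, and that with respect to $p$ gives the first of Eqs.~\eqref{ode}. Finally, $\dot\sigma_{\theta\theta}=0$ fixes the shift to be $N^r=-au$.

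In the static time $t_s=t+\int u\,dr/(ah)$, the solution reads
\begin{equation}
ds^2=-h\,dt_s^2+\frac{dr^2}f+r^2d\Omega^2,\quad h=N^2-u^2,\quad f=\frac{a^2h}{N^2},\quad \phi=qt_s-q\int\frac{u\,dr}{ah}.
\end{equation}
It is asymptotically anti-de Sitter (AdS), and it is not stealth. As $\rho\to0$, the theory becomes general relativity and $h=f=1-(k+\mu)/r+(k-1)r^2$. Thus $\rho$ measures the strength of the hair and $\mu$ shifts the mass.

Three horizons will be relevant. That of light lies at $h=0$. That of gravitational waves lies at the radius $r_T$ where $ab=u^2$. That of scalar waves lies at $r=1$. For $r\ge1$ we have $b\ge a\ge r$, $N^2\ge ab$ and
\begin{equation}
ab-r^2\ge(k-1)\,r(r-1).\label{gap}
\end{equation}
Hence the three horizons coincide for $\mu=0$, and they are $O(\mu)$ apart for small $\mu$. Moreover, $2XG_{4X}=(ab-N^2)/(aN)$ vanishes at $r=1$. The $\mu=0$ solution therefore realizes the loophole of Ref.~\cite{TT} at the horizon, without $X$ being constant.

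Below we use the background functions $z=u/r<0$, $w=a'/b'$ and
\begin{equation}
\alpha\equiv-raw'=\frac{3k\rho}{2ra^2b'^2},\qquad
\beta\equiv a-bw=\frac{\rho r}{ab'},\qquad
\gamma\equiv w\beta=\frac{2r^3+1}3\,\alpha .\label{abc}
\end{equation}
The explicit forms follow from Eqs.~\eqref{ode}, by differentiating $1/w=b/a+\rho r/(a^2a')$. They imply
\begin{equation}
\beta'=\frac{b\alpha}{ra},\qquad 2r^2ab'\alpha=3k\beta .\label{ids}
\end{equation}

\section{Stability of the black hole solutions}\label{stability}

Let $r_0=\min(1,r_T)$. A growing mode is a solution of the linearized equations that is not pure gauge, is proportional to $e^{-i\omega t}$ with $\omega_I\equiv{\rm Im}\,\omega>0$, is smooth for $r\ge r_0$, and obeys the reflecting boundary conditions~\eqref{bc} below. We prove the following statement.

\emph{For every $k>1$ there is $\rho_0>0$, and for every $0<\rho<\rho_0$ there is $\mu_0>0$, such that the BHs~\eqref{sol} with $|\mu|<\mu_0$ have no growing mode of any multipole or parity. For $\mu=0$, the perturbations also have a positive and nonincreasing energy outside the horizon.}

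\subsection{Quadratic action}

We keep $\phi=qt$ and use the quasi-spherical gauge~\cite{Bartnik},
\begin{equation}
\sigma_{ij}dx^idx^j=U^2dr^2+r^2\Omega_{AB}(dx^A+s^Adr)(dx^B+s^Bdr).
\end{equation}
Except for $\ell=1$, this gauge fixing is complete and may be imposed in the action~\cite{MST}.

Let $\nabla$ be the derivative on the unit sphere, and let $\Sigma_{AB}$ be the traceless part of $\nabla_{(A}s_{B)}$. Put $D=\partial_r-s\cdot\nabla$, $\nu=1-r\nabla\cdot s/2$ and $p=\nu/U$. In an orthonormal frame, $Q_{ij}$ has a radial component $Q_\perp$, mixed components $v_A$, and tangential components $z\delta_{AB}+\hat Q_{AB}$ with $\hat Q_{AB}$ traceless. We solve the radial momentum constraint exactly:
\begin{equation}
Q_\perp=z+\frac r\nu\left[Dz-\frac12\Sigma\cdot\hat Q-\frac{\nabla\cdot(U^2v)}{2rU}\right].
\end{equation}
The two ingredients of Eq.~\eqref{ham} are then
\begin{align}
Ur^2(T+6)&=Ur^2\left(|\hat Q|^2+2|v|^2\right)+\frac1p\Big[6\nu r^2+6(1-\nu)r^2z^2-2D(r^3z^2)\nonumber\\
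&\qquad+2r^3z\,\Sigma\cdot\hat Q+\frac{2r^2z}U\nabla\cdot(U^2v)\Big],\label{Tex}\\
Ur^2(R^{(3)}+6k)&=(2+6kr^2)\frac\nu p-2\nabla^2U-4rDp+4p-6p\nu-\frac{r^2|\Sigma|^2}U .\label{Rex}
\end{align}

Let $Y$ be a real normalized spherical harmonic, and set $L=\ell(\ell+1)$ and $J=L-2$. We write the even-parity perturbations as
\begin{gather}
\frac1p=\frac{1+\varepsilon Y}a,\qquad r^3z^2=ru^2+mY,\qquad s_A=-s\nabla_AY,\nonumber\\
v_A=\eta\nabla_AY,\qquad \hat Q_{AB}=\tau\left(\nabla_A\nabla_B+\tfrac L2\Omega_{AB}\right)Y .
\end{gather}
From now on $z$ denotes the background value, and $\delta z=m/(2r^2u)$. We also define
\begin{gather}
\Theta=r^2(\delta z-a\eta),\qquad S=r^2z'=-\frac{3\mu}{2ru},\qquad \Lambda_0=L-2a^2+2raa'=J+\frac{3k}r,\nonumber\\
\Lambda=\Lambda_0+\frac{3\mu w}r,\qquad \Xi=(r\Lambda)'-J=3\mu w' .
\end{gather}

Since $T+6$ and $R^{(3)}+6k$ vanish on the background, the lapse perturbation is a Lagrange multiplier imposing $\delta R^{(3)}=w\,\delta T$. We can therefore expand Eqs.~\eqref{Tex} and \eqref{Rex} with $a$ and $b$ held fixed. Let $\simeq$ denote equality up to total derivatives. After angular integration and use of Eqs.~\eqref{ode},
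\begin{align}
\cL&\simeq-\frac{4r^2}a\,\delta z\,\dot\varepsilon+\frac{2Lr}a\,\Theta\dot s-H_2,\label{L2}\\
H_2&=\frac{LJ}2r^2(\tau^2-2u\tau s+abs^2)-\frac{2L}a\eta\Theta-\frac{L^2r^2u}a\eta s-2\varepsilon m'\nonumber\\
&\quad+Ls\left(m+3\mu\varepsilon+2r^2ab'\varepsilon\right)-(4rab'+2ab)\varepsilon^2 .\label{H2}
\end{align}

Two constraints remain. The linearized tangential momentum constraint is
\[
\delta Q_\perp+\delta z+\frac J2\tau+rz'\,\frac{\delta U}U=\frac{a(r^3\eta)'}{r^2}.
\]
The lapse constraint involves the first-order parts of Eqs.~\eqref{Tex} and \eqref{Rex},
\[
r^2\delta T=-2m'+3L\mu s-\frac{2Lru}a\eta,\qquad r^2\delta R^{(3)}=4(ra^2\varepsilon)'+2L\varepsilon-Lr\Lambda_0s .
\]
The two constraints thus read
\begin{align}
\frac J2r\tau&=-\Theta'-\frac{\Lambda_0r}{2a}\eta-S\varepsilon,\label{C1}\\
Lr\Lambda s&=4(ra^2\varepsilon)'+2L\varepsilon+2wm'+\frac{2Lwru}a\eta .\label{C2}
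\end{align}

For $\ell\ge2$ they determine $\tau$ and $s$ algebraically. We replace $(\varepsilon,m,\eta)$ by $(Z,\chi,x)$, where
\begin{equation}
Z=2ra^2\varepsilon+wm,\qquad \chi=-\frac{2\Theta}{a\Lambda},\qquad x=n+\frac{L\chi}{2a},\qquad n=\frac m{2ua^2}.
\end{equation}
With the abbreviations
\begin{equation}
j=2za\alpha,\qquad \cA=Z'+jn,\qquad y_0=\frac1\Lambda\left(\frac{SZ}{a^2}-\Xi a\chi\right),\qquad y=ra\chi'-x-y_0,
\end{equation}
the constraints become
\begin{equation}
Jr^2\tau=Ja\chi+\Lambda y,\qquad s=\frac1{Lr\Lambda}\left(2\cA+\frac{LZ}{ra^2}\right)+\frac{zw\chi}{ra}.\label{C12}
\end{equation}

We substitute these into $H_2$ in three groups, using $r^2\eta=an+\Lambda\chi/2$. The terms containing neither $\varepsilon$ nor $s$ give
\begin{equation}
\frac{LJ}2r^2\tau^2-\frac{2L}a\eta\Theta\simeq\frac{L\Lambda^2y^2}{2Jr^2}+\frac L{2r^2}\left(\Xi a^2+\frac{3\mu w\Lambda}r\right)\chi^2-\frac{LS}{r^2a}\chi Z .\label{I}
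\end{equation}
The terms containing $\varepsilon$ but not $s$ give
\begin{equation}
-2\varepsilon m'-(4rab'+2ab)\varepsilon^2\simeq2z^2a(\gamma-\alpha)n^2+2zn\cA-\frac{2z\beta}{ra}nZ-\frac{2rb'+b}{2r^2a^3}Z^2 .\label{II}
\end{equation}
By Eq.~\eqref{C1}, the terms containing $s$ equal $\frac12LJr^2abs^2+Ls[rb'Z/a-ua(r\Lambda\chi)']$. We insert $s$ from Eq.~\eqref{C12} and integrate by parts the resulting terms $-zLZ(\chi/a)'$ and $-Lz^2w\chi(r\Lambda\chi)'$. This gives
\begin{align}
&\frac{2Jab}{L\Lambda^2}\cA^2-2z\cA(y+n)+2\lambda_1\cA Z+\frac{L(Jb+2rb'\Lambda)}{2r^2a^3\Lambda^2}Z^2-\frac{2zJ\beta}\Lambda\chi\cA-2z^2L\alpha\,n\chi\nonumber\\
&+\left[\frac{LS}{r^2a}-\frac{zL(J\beta+\Xi a)}{ra^2\Lambda}\right]\chi Z-\left[\frac{Lz^2}{2a}(J\gamma+\Lambda\alpha+aw\Xi)+\frac{3L\mu w\Lambda}{2r^3}\right]\chi^2,\label{III}
\end{align}
where
\[
\lambda_1=\frac{Jb}{ra\Lambda^2}+\frac{b'}{a\Lambda}+\frac{3\mu}{2r^2a^2\Lambda}.
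\]

We add the three groups, use $2\lambda_1\cA Z\simeq-\lambda_1'Z^2+2j\lambda_1nZ$ and Eqs.~\eqref{ids}, and express $n$ through $x$. With $g=2zJr^2/(L\Lambda^2)$ and $\kappa=g\cA-y$, the result is
\begin{align}
H_2&\simeq\tfrac12C_\kappa\kappa^2+\tfrac12C_\cA\cA^2+\tfrac12C_xx^2+C_ZZ^2+C_\chi\chi^2+C_{\chi Z}\chi Z-2z^2L\gamma\,x\chi\nonumber\\
&\quad+\lambda\left(\chi\cA+\frac{xZ}{ra}\right)-\frac{4zJab\alpha}{\Lambda^2}\chi\cA-\frac{6z\mu(\gamma-\alpha)}{r^2a\Lambda}xZ,\label{Hfin}
\end{align}
where
\begin{gather}
C_\kappa=\frac{L\Lambda^2}{Jr^2},\qquad C_\cA=\frac{4J(ab-u^2)}{L\Lambda^2},\qquad C_x=4z^2a(\gamma-\alpha),\qquad\lambda=\frac{4zJab\alpha}{\Lambda^2}-\frac{2zJ\beta}\Lambda,\nonumber\\
C_Z=\frac{L(Jb+2rb'\Lambda)}{2r^2a^3\Lambda^2}-\frac{2rb'+b}{2r^2a^3}-\lambda_1',\qquad C_{\chi Z}=\frac{zL}{ra\Lambda}\left(\frac{3\mu\gamma}{ra}-\frac{2Jb\alpha}\Lambda\right),\nonumber\\
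C_\chi=\frac{Lz^2}{2a}\left[2\gamma+(L-\Lambda)\alpha\right]+\frac{L\Xi(a^2-wu^2)}{2r^2}.
\end{gather}
In the same variables, Eq.~\eqref{L2} becomes
\begin{equation}
\cL\simeq\frac2{ra}(ra\chi'-x)\dot Z+2jx\dot\chi-H_2,\label{Lag}
\end{equation}
and the definitions of $\kappa$ and $\cA$ can be written as
\begin{equation}
ra\chi'=x+g\cA-\kappa+y_0,\qquad Z'=\cA-jx+\frac{jL\chi}{2a}.\label{rel}
\end{equation}
Thus $Z$ and $\chi$ are the master variables and $x$ is auxiliary. If all three vanish, so does the whole perturbation. As a check, for $\rho=0$ the field $\chi$ drops out and $Z/\Lambda$ obeys the Zerilli equation.

For odd parity we replace $\nabla_AY$ by $\epsilon_A{}^B\nabla_BY$ in $s_A$ and $v_A$, and take $\hat Q_{AB}=\tau\epsilon_{(A}{}^C\nabla_{B)}\nabla_CY$. With $\xi=r^3\eta$, the tangential constraint is $Jr^2\tau=2a\xi'$. Equations~\eqref{Tex} and \eqref{Rex} give
\begin{equation}
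\cL\simeq2Ls\dot\xi-\frac{LJ}2r^2\left[(\tau-us)^2+(ab-u^2)s^2\right]-\frac{2L}{r^4}\xi^2 .\label{Lodd}
\end{equation}

As $r\to\infty$ we require, for the fields and their time derivatives,
\begin{equation}
Z,\chi=O(r^{-1}),\qquad Z',\chi',x=O(r^{-2}),\qquad \xi=O(1),\qquad\xi'=O(r^{-2}).\label{bc}
\end{equation}
These are Dirichlet conditions: they discard the branches in which $Z$, $\chi$ or $\xi/r$ tends to a nonzero constant. For $\rho=0$ they are the conditions of Ref.~\cite{CL}. We use them only to make the energy finite and to drop boundary terms at infinity.

\subsection{Positive energy and solutions with coincident horizons}

Each Lagrangian above consists of terms linear in time derivatives, minus an energy density $\cE$. Hence
\begin{equation}
\partial_t\cE+\partial_rF=0,\qquad F=\sum_i\frac{\partial\cL}{\partial\Psi_i'}\dot\Psi_i,\label{cons}
\end{equation}
where the $\Psi_i$ are the fields. If $\cE\ge0$ outside a radius at which $F\le0$, the energy outside that radius cannot increase.

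For a complex mode, we understand each quadratic expression as the sum of its values on the real and imaginary parts. It is then proportional to $e^{2\omega_It}$, so a growing mode must have zero energy. In the first three cases below this argument works for any $\rho>0$ and all small $\mu$.

\begin{enumerate}

\item {\bf Odd parity}\\
For $\ell\ge2$, the energy density in Eq.~\eqref{Lodd} is positive for $r>r_T$, and $F=-2La(\tau-us)\dot\xi$. The equation of $s$ is $2\dot\xi=Jr^2(abs-u\tau)$. At $r_T$ it gives $F=4La\dot\xi^2/(Jr^2u)\le0$. For $\ell=1$ one has $\xi'=\dot\xi=0$, which describes slow rotation.

\item {\bf Even parity, $\ell=0$}\\
Only the terms~\eqref{II} are present, and Eq.~\eqref{C2} says $Z'=w'm$. With $\zeta=Z/w$ we have $m=\zeta+w\zeta'/w'$, and
\begin{equation}
\cL\simeq\frac{w^2}{\alpha a^2u}\zeta'\dot\zeta-\frac{w^2(\gamma-\alpha)}{2a\alpha^2}\zeta'^2 .
\end{equation}
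By Eq.~\eqref{abc}, $\gamma-\alpha=\frac23(r^3-1)\alpha$. Thus $\cE\ge0$ for $r\ge1$, and $F=w^2\dot\zeta^2/(\alpha u)\le0$ at $r=1$. The energy vanishes only for constant $\zeta$, which is a static change of $\mu$.

\item {\bf Even parity, $\ell=1$}\\
Here $J=0$, the variable $\tau$ is absent, and Eq.~\eqref{C1} says $y=0$. A residual diffeomorphism with radial component $\delta r$ shifts $Z$ by $-\Lambda\,\delta r$, so the choice $Z=0$ completes the gauge. Then $x=ra\chi'+\Xi a\chi/\Lambda$, and
\[
\cL\simeq2jx\dot\chi-\tfrac12C_xx^2+2z^2L\gamma\,x\chi-C_\chi\chi^2 .
\]
We integrate the $x\chi$ term by parts. Equations~\eqref{abc} and \eqref{ids} give $ra\gamma'=(a-2\beta)\alpha$, and hence, for any $L$,
\begin{equation}
C_\chi+L(ra\gamma)'=2L(a\gamma+wb\alpha)\qquad(\mu=0).\label{key}
\end{equation}
Therefore $\cE=\frac12C_xx^2+[4(a\gamma+wb\alpha)+O(\mu/r)]\chi^2$, which is positive for $r>1$ and small $\mu$. At $r=1$ we have $F=2j\dot\chi^2\le0$.

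In these three cases a growing mode vanishes outside the relevant horizon. It then vanishes for all $r\ge r_0$, because it is smooth and the horizon is a regular singular point of its radial equation.

\item {\bf Even parity, $\ell\ge2$}\\
We first remove the mixed terms that survive at the horizon. Note that $g$ and $j$ are negative. Define
\begin{gather}
\vartheta=\frac L{L+r-1},\qquad P=2z^2L\gamma\vartheta,\qquad\bar\lambda=\frac\lambda{1+gj},\nonumber\\
\Phi=\bar\lambda\left(\chi Z+\frac{jra}2\chi^2-\frac g{2ra}Z^2\right).
\end{gather}
We take $\cE$ to be the right-hand side of Eq.~\eqref{Hfin} plus the total derivative $(\frac12raP\chi^2-\Phi)'$. Equations~\eqref{rel} give
\begin{align}
\cE&=\tfrac12C_\kappa\kappa^2+\tfrac12C_\cA\cA^2+C_ZZ^2+\cE_S+\cE_X,\label{E}\\
\cE_S&=\tfrac12C_xx^2-2z^2L\gamma(1-\vartheta)x\chi+\left[C_\chi+\tfrac12(raP)'\right]\chi^2,\nonumber\\
\cE_X&=\frac{4zJ}{\Lambda^2}(u^2\gamma\vartheta-ab\alpha)\chi\cA-\frac{6z\mu(\gamma-\alpha)}{r^2a\Lambda}xZ+C_{\chi Z}\chi Z-\partial_r\Phi\nonumber\\
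&\quad+(y_0-\kappa)\left[P\chi-\bar\lambda\left(\frac Z{ra}+j\chi\right)\right]-\frac{\bar\lambda jL}{2a}\chi\left(\chi-\frac{gZ}{ra}\right),\nonumber
\end{align}
where $\partial_r\Phi$ is taken at fixed $\chi$ and $Z$.

\emph{Positivity.} Set $\mu=0$ and let $r\ge1$. Using $(r\Lambda)'=J$, $2raa'=2a^2+\Lambda-L$ and $(b/a)'=\rho r/a^3$, one finds
\begin{equation}
C_Z=\frac{2J^2b}{r^2a\Lambda^3}.
\end{equation}
By Eq.~\eqref{key}, the coefficient of $\chi^2$ in $\cE_S$ is
\[
2L\vartheta(a\gamma+wb\alpha)-ra\gamma\vartheta^2+(1-\vartheta)C_\chi .
\]
We have $1\le r\vartheta\le L$ and $1-\vartheta=(r-1)\vartheta/L$. Also $C_\chi\ge-3Lk\alpha/(2ra)$, $a^2\ge3k(r-1)$ and $\alpha\le\gamma$. Hence this coefficient is at least $(L-\frac12)\vartheta a\gamma$. Since $\gamma/(\gamma-\alpha)\le r/(r-1)$ and $a\ge r$, the $x\chi$ term is bounded in magnitude by $\frac14C_xx^2+\vartheta a\gamma\chi^2$. Thus
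\begin{equation}
\cE_S\ge\tfrac14C_xx^2+\left(L-\tfrac32\right)\vartheta a\gamma\chi^2 .\label{ES}
\end{equation}

Introduce the weight $\Delta=\max(0,1-1/r)$ and the rescaled variables
\begin{gather}
\hat\kappa=\frac{L\kappa}r,\quad\hat\cA=\frac{r\cA}L,\quad\hat Z=\frac Z{r\sqrt L},\quad\hat x=\sqrt{\rho r}\,x,\quad\hat\chi=\sqrt{\rho Lr\vartheta}\,\chi,\nonumber\\
\cE_*=\hat\kappa^2+\hat Z^2+\hat\chi^2+\Delta\left(\hat\cA^2+\hat x^2\right).
\end{gather}
For $\rho\le1$, the ratios $a/r$, $b/r$, $b'$, $\Lambda/L$, $r^3\alpha/\rho$, $\beta/\rho$ and $\gamma/\rho$ are smooth functions of $1/r$. They are bounded above and below by positive constants that depend only on $k$. By Eqs.~\eqref{gap} and \eqref{ES}, $\cE-\cE_X$ therefore lies between two positive multiples of $\cE_*$, uniformly in $r$, $\ell$ and $\rho$.

To estimate $\cE_X$, note that $\bar\lambda=O(\rho)$, $g=O(r^2/L^2)$, $j=O(\rho/r^2)$ and $C_{\chi Z}=O(\rho/r^4)$. The three coefficients in $\Phi$ are smooth in $1/r$, so their derivatives are $O(\rho/r^2)$, $O(\rho^2/r^2)$ and $O(\rho/L^2r^2)$. The combination $u^2\gamma\vartheta-ab\alpha$ vanishes at $r=1$ and is $O(\rho r^2\vartheta\Delta)$. Using $1\le r\vartheta\le L$, we obtain the following bounds.
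\begin{itemize}
\item The $\chi\cA$ term is $O(\sqrt\rho\,\Delta)\,\hat\chi\hat\cA$.
\item The term $P\kappa\chi$ is $O(\sqrt\rho)\,\hat\kappa\hat\chi$.
\item The $\chi Z$ terms are $O(\sqrt\rho)\,\hat\chi\hat Z$.
\item All other terms are $O(\rho)$ times products of $\hat\kappa$, $\hat\chi$ and $\hat Z$.
\end{itemize}
Hence $\cE_X=O(\sqrt\rho)\,\cE_*$. There are thus positive constants $\rho_0(k)$ and $c(k)$ such that $\cE\ge c\,\cE_*$ for all $\rho<\rho_0$, $\ell\ge2$ and $r\ge1$.

\emph{Flux.} Let subscripts denote derivatives of Eq.~\eqref{E} with $\kappa$, $\cA$ and $x$ treated as independent. The flux and the equation of $x$ are
\begin{gather}
F=2\dot Z\dot\chi-\cE_\cA\dot Z+\cE_\kappa(ra\dot\chi-g\dot Z),\nonumber\\
(1+gj)\cE_\kappa+j\cE_\cA+\cE_x=2j\dot\chi-\frac{2\dot Z}{ra}.
\end{gather}
Conditions~\eqref{bc} give $F=O(1/r)$ at infinity. At $r=1$ we have $\cE_\cA=\cE_x=0$, and therefore
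\begin{equation}
F=\frac2{1+gj}\left(j\dot\chi^2+g\dot Z^2\right)\le0 .
\end{equation}
This completes the proof for $\mu=0$.

\end{enumerate}

The scalar waves do propagate on this background. For $\mu=0$ and $L\to\infty$ at fixed $r$, one has $\vartheta\to1$ and $\bar\lambda\to2\beta$. The leading $\chi Z$ term then cancels by Eq.~\eqref{ids}. Both $Z$ and $\xi$ propagate on the cone of the metric~\eqref{sol} with $N^2$ replaced by $ab$, while $\chi$ is governed by
\begin{equation}
\cL\approx-4ra^2\alpha\left[\chi'\dot\chi+\frac{ra(r^3-1)}3\chi'^2+\frac{L(r^3+2)}{3ra}\chi^2\right].
\end{equation}
This has the form of a healthy scalar Lagrangian in ingoing Eddington--Finkelstein coordinates, with a horizon at $r=1$. Its cone is nondegenerate at every radius and does not depend on $\rho$. There is no $\dot\chi^2$ term because the slices of constant $\phi$ are null for this cone.

\subsection{Solutions with separated horizons}

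It remains to treat even-parity modes with $\ell\ge2$ for small $\mu\ne0$. Now $\cE$ can be negative near the horizons, and we control this region by a redshift estimate. We fix $k$ and $\rho<\rho_0$. The constants $c,C>0$ and those implicit in $\lesssim$ may depend on $k$ and $\rho$, but not on $\ell$, $\omega$ or $\mu$.

In the rescaled variables, every coefficient of $\cE$ differs from its value at $\mu=0$ by $O(\mu)$, uniformly in $r$ and $\ell$. This follows from $S=O(\mu/r^2)$, $\Xi=O(\mu/r^5)$ and $\Lambda-\Lambda_0=O(\mu/r)$. For $C_Z$ one also uses that its terms of order $L^0$ cancel identically. Hence, for $r\ge r_0$,
\begin{equation}
\cE\ge c\,\cE_*-C|\mu|\left(\hat\cA^2+\hat x^2\right).\label{lower}
\end{equation}

Near $r=1$, set $\Psi=(Z/L,\chi)$ and use $L\kappa$ in place of $x$ as the auxiliary variable. By Eqs.~\eqref{rel}, $(\cA/L,x)$ is a linear function of $\Psi'$, $\Psi$ and $\kappa$ with bounded coefficients. The matrix multiplying $\Psi'$ has determinant $ra/(1+gj)$, so its inverse is bounded too. In Eq.~\eqref{Lag} we write $ra\chi'-x=g\cA-\kappa+y_0$ and drop the total derivative proportional to $Z\dot Z$. Integrating out $\kappa$ then gives
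\begin{equation}
\cL=\tfrac12\dot\Psi\cdot\bK\dot\Psi-\dot\Psi\cdot\bB\Psi'-\tfrac12\Psi'\cdot\bH\Psi'-\tfrac L2\Psi\cdot\bV\Psi+\Psi\cdot(\bC_0\dot\Psi+\bC_1\Psi').
\end{equation}
All these matrices and their radial derivatives are bounded uniformly in $\ell$ and $\mu$. As quadratic forms near $r=1$, they satisfy
\begin{equation}
\bK\ge0,\qquad\bB,\bV,\bH'\ge c,\qquad\bH,\bC_1=O(|r-1|+|\mu|),\qquad\bH(r_0)\le0 .\label{props}
\end{equation}

To see this, note that $\Psi'$ enters Eq.~\eqref{E} only through $\cA$ and $x$. The coefficients of all terms containing them vanish at $r=1$ when $\mu=0$. The quadratic ones, $C_\cA$ and $C_x$, increase through simple zeros at $r_T$ and $1$. Eliminating $\kappa$ subtracts from $\bH$ a nonnegative matrix of second order in $C_\cA$ and $C_x$. At $r=1$ and $\mu=0$, the form $\Psi'\cdot\bB\Psi'$ equals $-2(g\cA^2+jx^2)$, with $\cA$ and $x$ replaced by their parts linear in $\Psi'$. Finally, the positivity of $\bV$ follows from Eq.~\eqref{lower}.

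Besides Eq.~\eqref{cons}, the field equations imply, for any function $G(r)$,
\begin{equation}
\partial_t(\cD+G\cE)+\partial_r(\cM+GF)-\partial_r\cL-G'F=0 .\label{mult}
\end{equation}
Here $\partial_r\cL$ differentiates only the coefficients, and
\begin{align}
\cD&=\Psi'\cdot\bB\Psi'-\Psi'\cdot\bK\dot\Psi-\Psi\cdot\bC_0\Psi',\nonumber\\
\cM&=\tfrac12\Psi'\cdot\bH\Psi'+\tfrac12\dot\Psi\cdot\bK\dot\Psi-\tfrac L2\Psi\cdot\bV\Psi+\Psi\cdot\bC_0\dot\Psi,\nonumber\\
F&=-\dot\Psi\cdot\bB\dot\Psi-\dot\Psi\cdot\bH\Psi'+\Psi\cdot\bC_1\dot\Psi .
\end{align}
The redshift effect is the inequality, due to $\bH'\ge c$,
\begin{equation}
-\partial_r\cL\ge c|\Psi'|^2-C\left(|\dot\Psi|^2+L|\Psi|^2\right).\label{red}
\end{equation}

Suppose that there is a growing mode. Then $\partial_t$ acts on quadratic expressions as $2\omega_I$, and $|\dot\Psi|=|\omega||\Psi|$. Let a subscript $0$ on $\Psi$ denote the value at $r_0$, and put
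\begin{equation}
E=\int_{r_0}^\infty\cE_*\,dr,\qquad I_d=\int_{r_0}^{1+d}|\Psi'|^2dr,\qquad B=-\Psi_0'\cdot\bH\Psi_0'\ge0 .
\end{equation}
Equations~\eqref{props} and \eqref{lower} give, for any fixed small $d$ and $|\mu|\ll d$,
\begin{equation}
|\bH\Psi_0'|^2\lesssim|\mu|B,\qquad\int_{r_0}^\infty\cE\,dr\ge cE-C|\mu|I_d .\label{almost}
\end{equation}
We show that $E=0$, separating the frequencies by a small constant $\omega_0\le1$.

\begin{enumerate}

\item {\bf The case $|\omega|\le\omega_0\sqrt L$}\\
Choose $G$ to be a large constant and then $d$ small. For small $\mu$, Eqs.~\eqref{props} and \eqref{almost} give $\cD+G\cE\ge0$ for $r\le1+2d$, and
\[
-(\cM+GF)\ge c\left(B+L|\Psi_0|^2\right)\quad\text{at }r_0 .
\]
Multiply Eq.~\eqref{mult} by a cutoff that equals one for $r\le1+d$ and zero for $r\ge1+2d$, and integrate. Where the cutoff varies, $|\Psi'|^2\lesssim\cE_*$. Since $|\dot\Psi|^2\le L|\Psi|^2\lesssim\cE_*$, Eq.~\eqref{red} yields
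\begin{equation}
I_d+B+L|\Psi_0|^2\lesssim E,\label{low}
\end{equation}
with a constant independent of $\omega_0$.

Next, write $\cL=\Pi\cdot\dot\Psi-\cE$ on the whole range of $r$. Contracting the field equations with the fields gives
\[
\partial_t(\Pi\cdot\Psi)+\partial_r\left(\Psi\cdot\frac{\partial\cL}{\partial\Psi'}\right)=2\Pi\cdot\dot\Psi-2\cE .
\]
The momenta conjugate to $Z$ and $\chi$ are $2(g\cA-\kappa-\Xi a\chi/\Lambda)/(ra)$ and $2jx$. Hence
\[
|\Pi_1\Psi_1|+|\Pi_2\Psi_2|\lesssim L^{-1/2}\left(\cE_*+\hat\cA^2+\hat x^2\right).
\]
Integrating over $r\ge r_0$ and using Eq.~\eqref{low}, we find
\begin{equation}
\int_{r_0}^\infty\cE\,dr\lesssim\omega_0(E+I_d)+\left(\omega_0+\sqrt{|\mu|}\right)\left(B+L|\Psi_0|^2\right)\lesssim\left(\omega_0+\sqrt{|\mu|}\right)E .
\end{equation}
By Eqs.~\eqref{almost} and \eqref{low}, the left-hand side is at least $(c-C|\mu|)E$. We fix $\omega_0$ small enough that $E=0$ for all small $\mu$.

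\item {\bf The case $|\omega|\ge\omega_0\sqrt L$}\\
Now $L|\Psi|^2\le|\dot\Psi|^2/\omega_0^2$, and constants may depend on $\omega_0$. Integrate Eq.~\eqref{mult} over $[r_0,1+d_1]$ with $G=-g_0+g_1(r-1-d_1)$. Choose first $g_0$ and $g_1$ large, then $d_1$ small, and finally $\mu$ small. Equations~\eqref{props} and \eqref{red} give
\begin{align*}
-\partial_r\cL-G'F&\ge0&&\text{on the interval},\\
\cM+GF&\ge0&&\text{at }1+d_1,\\
\cM+GF&\le-\tfrac14B+C|\dot\Psi_0|^2&&\text{at }r_0 .
\end{align*}
The equation of $\kappa$ gives $\dot\Psi\cdot\bK\dot\Psi\lesssim\cE_*+(d_1+|\mu|)^2|\Psi'|^2$, so that $\cD+G\cE\ge c|\Psi'|^2-C\cE_*$. It follows that
\begin{equation}
\omega_II_{d_1}+B\lesssim\omega_IE+|\dot\Psi_0|^2 .\label{high}
\end{equation}
On the other hand, Eq.~\eqref{cons} gives
\[
2\omega_I\int_{r_0}^\infty\cE\,dr=F(r_0)\le-c|\dot\Psi_0|^2+C|\mu|B .
\]
Combining this with Eqs.~\eqref{almost} and \eqref{high}, we obtain
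\begin{equation}
\omega_IE+|\dot\Psi_0|^2\lesssim|\mu|\left(\omega_II_{d_1}+B\right)\lesssim|\mu|\left(\omega_IE+|\dot\Psi_0|^2\right).
\end{equation}
Thus $E=0$ for small $\mu$.

\end{enumerate}

In both cases $Z$, $\chi$ and $\kappa$ vanish, and so does the whole mode. The required bound on $|\mu|$ does not depend on $\ell$ or $\omega$, which completes the proof. Table~\ref{tab} collects the results.

\begin{table}
\begin{tabular}{|l||c|c|}
\hline
Sector & Master variables & No growing mode for\\ \hline\hline
Odd, $\ell\ge1$ & $\xi$ & any $\rho>0$, small $|\mu|$\\ \hline
Even, $\ell=0$ & $\zeta$ & any $\rho>0$, small $|\mu|$\\ \hline
Even, $\ell=1$ & $\chi$ & any $\rho>0$, small $|\mu|$\\ \hline
Even, $\ell\ge2$ & $Z,\ \chi$ & $0<\rho<\rho_0$, small $|\mu|$\\ \hline
\end{tabular}
\caption{Stability of the solutions~\eqref{sol} for any $k>1$. All smallness conditions are uniform in $\ell$.}
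\label{tab}
\end{table}

\section{Conclusions}\label{conclusions}

Linearly time-dependent scalar hair is compatible with mode stability at all multipoles. We have shown this for the exact asymptotically AdS BHs~\eqref{sol} of the theories~\eqref{theory}. The solution with coincident horizons has positive perturbation energy, and mode stability persists over an open interval of masses around it. Unlike on the stealth solutions with constant $X$, the scalar waves have a nondegenerate and stable cone.

The result has several limitations. The theories were designed for the purpose, and $G_4$ contains a term proportional to $\sqrt X$ as $X\to0$. The scalar waves are superluminal, since the slices of constant $\phi$ are null for them. We have proved the existence of $\rho_0$ and $\mu_0$ without computing them. The analysis is linear and does not estimate the scale of nonlinear interactions. The action~\eqref{Hfin}, however, does not rely on $\rho$ or $\mu$ being small, and it can be used to look for the boundary of the stable region.

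\end{document}
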